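\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\title{The Noether inequality for threefolds with a canonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that
\[\Vol(X)\geq \frac95p_g(X)-\frac{26}{5}\]
for every projective $3$-fold $X$ of general type with $p_g(X)\geq 11$ whose canonical image is not a surface. The best slope known before was $\frac{27}{20}$. The bound $11$ is optimal, and every exception with $7\leq p_g\leq 10$ is birational to a hypersurface of degree $70$ in $\bP(1,1,10,14,35)$.

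We also construct $3$-folds with a canonical pencil, unbounded geometric genus and $\Vol=\frac{95}{48}p_g-\frac{71}{12}$. Hence the optimal slope lies between $\frac95$ and $\frac{95}{48}$. In particular it is smaller than $2$.
\end{abstract}

\maketitle

\section{Introduction}

The geography of varieties of general type begins with a lower bound for the canonical volume in terms of the geometric genus. The next question is how this bound depends on the canonical map, since the answer tells us what the varieties of small volume look like. We study this question for complex $3$-folds.

\subsection{The Noether inequality and the canonical image}\

Every minimal $3$-fold $X$ of general type satisfies
\[K_X^3\geq \frac43p_g(X)-\frac{10}{3}.\]
This is due to Chen \cite{Chen07} for $p_g\leq 4$, to Chen, Chen and Jiang \cite{CCJ} for $p_g\geq 11$, and to Chen, Hu and Jiang \cite{CHJ} in the remaining cases. By \cite[Theorem~1.1]{CHJ}, equality with $p_g\geq 5$ forces the canonical image to be a surface. The $3$-folds of least volume for each $p_g\geq5$ have been classified by Hu--Zhang \cite{HZ} and Coughlan--Hu--Pignatelli--Zhang \cite{CHPZ}.

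Suppose that the canonical image is not a surface. Then $K_X^3\geq 2p_g(X)-6$ by \cite{Kob,CCJ}, unless $|K_X|$ is composed with a pencil of $(1,2)$-surfaces. In that case the best known bound for $p_g(X)\geq 11$ is
\[K_X^3\geq\frac12\left\lfloor\frac{27p_g(X)-38}{10}\right\rfloor\]
(\cite[Theorem~1.2]{CHJ}). Its slope exceeds that of the Noether line by $\frac1{60}$. We widen this gap to $\frac7{15}$.

\begin{thm}\label{main}
Let $X$ be a minimal $3$-fold of general type whose canonical image is not a surface.
\begin{enumerate}
\item If $p_g(X)\geq 11$, then
\begin{equation}\label{eq:main}
K_X^3\geq \frac95p_g(X)-\frac{26}{5}.
\end{equation}
\item If $7\leq p_g(X)\leq 10$ and \eqref{eq:main} fails, then $X$ is birational to a hypersurface of degree $70$ in $\bP(1,1,10,14,35)$.
\end{enumerate}
\end{thm}

The range in (1) is optimal, because there is a $3$-fold with a canonical pencil, $p_g=10$ and $K^3=\frac{301}{30}$ (\cite[Table~10, No.~10]{CJL}). Together with \cite[Theorem~4.1]{CCJ}, the theorem shows that every minimal $3$-fold of general type with $p_g\geq 11$ below the line \eqref{eq:main} is canonically fibered by curves of genus $2$.

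We deduce it from the following slope inequality, which takes into account the instability of the Hodge bundle.

\begin{thm}\label{relative}
Let $f:X\to B$ be the relative canonical model of a fibration by $(1,2)$-surfaces over a smooth projective curve. Let
\[0\to\mathcal L_0\to f_*\omega_{X/B}\to\mathcal L_1\to0\]
be exact, where $\mathcal L_i$ is a line bundle of degree $w_i$ and $w_0\geq0$. Then
\[K_{X/B}^3\geq\frac95w_0-w_1\qquad\text{or}\qquad w_0\leq 11w_1 .\]
\end{thm}

For Gorenstein simple fibrations over $\bP^1$, the bound $w_0\leq 11w_1$ follows from the classification of Coughlan and Pignatelli \cite{CP} (see also \cite{CHPZ}). Here the singular fibers are arbitrary.

\subsection{Canonical pencils of slope less than $2$}\

One might expect the bound $2p_g-6$ to extend to pencils of $(1,2)$-surfaces when $p_g$ is large. In fact no bound of slope $2$ holds.

\begin{thm}\label{example}
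For every $k\geq2$ there is a minimal $3$-fold $X$ of general type such that $|K_X|$ is composed with a rational pencil of $(1,2)$-surfaces,
\[p_g(X)=4k\qquad\text{and}\qquad K_X^3=\frac{95}{48}p_g(X)-\frac{71}{12}.\]
\end{thm}

We have not closed the gap between $\frac95$ and $\frac{95}{48}$. We expect a positive answer to the following.

\begin{question}
Does $K_X^3\geq\frac{95}{48}p_g(X)-\frac{71}{12}$ hold under the assumptions of Theorem~\ref{main}(1)?
\end{question}

\subsection{Ideas of the proof and outline}\

The subbundle $\mathcal L_0$ singles out a canonical curve $C$ on the generic fiber. As in \cite{CCJ,CHJ}, the difficulty comes from the singularities of $C$. When they are mild, weak positivity and adjunction suffice. Seven types of singularities remain.

For these we write the generic fiber as $z^2=Q(x,y)$, with $Q$ a quintic in $y$, and work at one point of $B$ at a time. The orders of pluricanonical forms along vertical divisors are controlled by the clustering of the five roots of $Q$. We regard this clustering as a function on the tree of non-archimedean discs in the $x$-line. The part of the tree that imposes conditions on forms is a path with at most one fork. For five types this gives a local volume estimate, and the product formula adds up the local terms. For the last two types there is no fork, and we obtain $w_0\leq11w_1$.

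The language of clusters, and its use for integral forms on hyperelliptic curves, comes from \cite{DDMM,Kun}. Our function $A_v$ is a weight function in the sense of \cite{MN}. Lemma~\ref{volume} is an elementary instance of the concave transform of \cite{BC}.

In \S\ref{sec:pre} we fix notation, and in \S\ref{sec:adj} we treat mild singularities. We study the tree in \S\ref{sec:tree}, the first five types in \S\ref{sec:vol}, and the last two in \S\ref{sec:last}. The theorems are proved in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We work over $\bC$ and use the terminology of \cite{KM}. A minimal $3$-fold is projective, $\bQ$-factorial and terminal, with nef canonical divisor. A \emph{$(1,2)$-surface} is a surface of general type with $\Vol=1$ and $p_g=2$. For a fibration over a curve, $F$ denotes a general fiber.

\subsection{Weak positivity}

\begin{lem}\label{wp}
Let $g:T\to B$ be a fibration from a normal projective variety to a smooth curve, and let $\Delta\geq0$ be a $\bQ$-divisor with $K_T+\Delta$ $\bQ$-Cartier. Suppose that on a general fiber the pair is log canonical and $K_T+\Delta$ is semiample. Then the stable base locus of $K_{T/B}+\Delta+\epsilon F$ is vertical for every rational $\epsilon>0$.
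\end{lem}

\begin{proof}
Apply twisted weak positivity \cite[Theorem~1.1]{Fuj} to a log resolution, keeping only the positive horizontal part of the crepant boundary. For sufficiently divisible $m$, it shows that $g_*\mathcal O_T(m(K_{T/B}+\Delta))$ contains a nef bundle of the same rank. The assertion follows.
\end{proof}

\subsection{Clusters of roots of a quintic}\

Let $(L,v)$ be a valued field of residue characteristic $0$, and extend $v$ to $\bar L$. Let $Q\in L[y]$ be monic with roots $y_1,\dots,y_5$, no three of them equal. For $j=3,4,5$, let $\rho_j$ be the largest value such that some $j$ roots have all mutual differences of value $\geq\rho_j$. Then $\rho_3\geq\rho_4\geq\rho_5$.

Any two triples of roots meet. So there is a unique disc $\{v(y-\eta)\geq\rho_3\}$ containing at least three roots, which we call the \emph{main disc}. As its center $\eta$ we may take the mean of the roots it contains, and this lies in the henselization of $L$.

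\begin{lem}\label{cluster}
\begin{enumerate}
\item Put $[ij]=y_i-y_j$. The minimal values, over all numberings of the roots, of
\[[12],\quad[12][34],\quad[12][23][31][45],\quad[12][23][34][45][51]\]
are $\rho_5$, $\rho_4+\rho_5$, $\rho_3+\rho_4+2\rho_5$ and $\rho_3+2\rho_4+2\rho_5$. Each has the form $\min_iv(p_i)/i$, where the $p_i$ are universal polynomials in the coefficients of $Q$.
\item Extend $v$ to $\bar L(y)$ as the Gauss valuation of any disc $\{v(y-\eta)\geq\rho\}$. Then $v(Q)$ is at most each of
\[2\rho+\rho_3+\rho_4+\rho_5,\quad3\rho+\rho_4+\rho_5,\quad4\rho+\rho_5,\quad5\rho.\]
For the main disc the first two bounds are equalities.
\item If $\rho_4>\rho_5$, then $\rho_5\in v(L^*)$. If $\rho_3>\rho_4$, then $\rho_4+\rho_5\in v(L^*)$. Moreover $i\rho_3\in v(L^*)$ for some $i\geq1$ not exceeding the number of roots in the main disc.
\end{enumerate}
\end{lem}

\begin{proof}
The minima in (1) are read off from the nested discs of radii $\rho_3,\rho_4,\rho_5$, using that a disc smaller than the main one contains at most two roots. The $p_i$ are the elementary symmetric functions of the products in question. For (2), we have $v(Q)=\sum_i\min\{\rho,v(\eta-y_i)\}$, and the $j$-th largest summand is at most $\rho_j$ for $j\geq3$. For (3), use the Newton polygon of $Q$ centered at the mean of the roots in the main disc.
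\end{proof}

For a triple $(m_3,m_4,m_5)$ we write
\[\nu=m_3+m_4+m_5,\qquad n=m_4+m_5,\qquad d=6\nu+2m_5 .\]
Our triples will be the $\rho_j$ for a $\bZ$-valued valuation, or their second components for a $\bQ\times\bZ$-valued one. By Lemma~\ref{cluster}(3) they satisfy
\begin{equation}\label{int}
\begin{gathered}
m_5\notin\bZ\Rightarrow m_4=m_5,\qquad n\notin\bZ\Rightarrow m_3=m_4,\\
\nu\in\tfrac12\bZ\cup\tfrac13\bZ\quad\text{or}\quad m_3=m_4=m_5\in\tfrac14\bZ\cup\tfrac15\bZ .
\end{gathered}
\end{equation}

Call $Q=y^5+\sum_{k\leq4}q_k(x)y^k$ \emph{admissible} if $\deg q_k\leq10-2k$ and $Q$ has no triple factor. It defines a curve on the Hirzebruch surface $\mathbb F_2$ disjoint from the negative section. Its \emph{contact triple} $(\mu_3,\mu_4,\mu_5)$ at $a\in\bP^1$ consists of the $\rho_j$ for the valuation $\ord_a$, where at $a=\infty$ we use the chart $(1/x,y/x^2)$. Thus $\mu_3\geq\mu_4\geq\mu_5\geq0$. The main disc defines a valuation over $\mathbb F_2$ with log discrepancy $1+\mu_3$. It has value $1$ on the fiber over $a$ and value $3\mu_3+\mu_4+\mu_5$ on the curve.

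\subsection{Fibrations by $(1,2)$-surfaces}

\begin{setting}\label{set}
Let $f:X\to B$, $\mathcal L_i$ and $w_i$ be as in Theorem~\ref{relative}. Since $f_*\omega_{X/B}$ is nef, $w_1\geq0$. The generic fiber $S$ is a hypersurface of degree $10$ in $\bP(1,1,2,5)$ with Du Val singularities \cite{Hor}. Let $C\subset S$ be the canonical curve given by $\mathcal L_0$. We write $S\setminus C$ as
\[z^2=Q(x,y),\]
with $Q$ admissible over $\bC(B)$. The form $\omega=dx\wedge dy/z$ is a rational section of $\mathcal L_0$, and $x\omega$ induces a rational section of $\mathcal L_1$.

Let $(\mu_3,\mu_4,\mu_5)$ be the contact triple of $Q$ at $\infty$, and put $c=1-\frac12(\mu_3+\mu_4+\mu_5)$. Consider a divisorial valuation centered in the chart $(1/x,y/x^2)$, with value $1$ on $1/x$ and radius $\rho$. Its log discrepancy on $S$ is $1+\rho$ minus half the value of the branch curve. So $c$ is the log canonical threshold of $C$ on $S$, by Lemma~\ref{cluster}(2), and $c>0$. In the same way, every contact triple of $Q$ has sum less than $2$.
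\end{setting}

\section{Mild singularities}\label{sec:adj}

\begin{prop}\label{adj}
In Setting~\ref{set}, let $r$ be the largest multiplicity of a root of the quintic defining $C$, and put $\lambda=\frac{c}{1+c}w_0$. Then
\[K_{X/B}^3\geq\quad2w_0,\qquad\tfrac74w_0+\tfrac12\lambda,\qquad\tfrac32w_0+\lambda,\qquad\tfrac43(w_0+\lambda)\]
for $r\leq2$, $r=3$, $r=4$, $r=5$, respectively.
\end{prop}

\begin{proof}
We have $K_{X/B}\equiv w_0F+D$ with $D\geq0$, and the horizontal part of $D$ is the closure $Z$ of $C$. By Lemma~\ref{wp} for $(X,cD)$, the $f$-ample class $K_{X/B}-\lambda F$ is nef. Let $T$ be the minimal resolution of the normalization of $Z$, let $A$ be the pullback of $K_{X/B}$ to $T$, and put $A'=A-\lambda F$. Then $A'$ is nef, $A\cdot F=1$, and
\[K_{X/B}^3\geq w_0+A^2 .\]
By adjunction, $2A-w_0F\equiv K_{T/B}+\Delta$, where $\Delta\geq0$ restricts to the conductor of $C$ on the generic fiber. For $r\geq3$, let $\Gamma$ be the reduced horizontal curve over the singular point given by the $r$-fold root.

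If $r\leq2$, then $c=1$ and $A^2\geq2\lambda=w_0$.

If $r=3$ or $4$, the conductor is $2\Gamma$ plus the preimage of at most one node. So Lemma~\ref{wp} applies to $G=K_{T/B}+\Delta-\Gamma$, and in particular $G$ is pseudo-effective. For $r=4$ we get
\[0\leq A'\cdot(G+\Gamma)=2A^2-w_0-2\lambda.\]
For $r=3$, put $H=A-\frac{w_0}2F\equiv\frac12(G+\Gamma)$. Write $G+\epsilon F\equiv P+E$ with $P$ nef and $E\geq0$ vertical. Then $H\cdot P\geq0$ and $H\cdot E\geq0$, so $H\cdot G\geq0$ in the limit. Hence
\[2(A^2-w_0)=2H^2\geq H\cdot\Gamma\geq\lambda-\tfrac12w_0.\]

If $r=5$, the general fiber of $T$ is $\bP^1$ and the conductor is $4\Gamma$. The class $K_{T/B}+\Gamma+A'$ is pseudo-effective, by Lemma~\ref{wp} applied after adding a small ample class to $A'$. So
\[3A'-(w_0-2\lambda)F\equiv K_{T/B}+\Delta+A'\]
is pseudo-effective. Intersecting with $A'$ gives $3(A^2-2\lambda)\geq w_0-2\lambda$.
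\end{proof}

By \eqref{int} and $c>0$, the possible contact triples at $\infty$ are as follows.
\begin{itemize}
\item For $r=3$: $(\mu,0,0)$ with $\mu\leq\frac53$.
\item For $r=4$: $(\mu,\mu,0)$ with $\mu\leq\frac12$ or $\mu\in\{\frac23,\frac34\}$.
\item For $r=5$: $(\frac23,\frac12,\frac12)$, or $(\mu,\mu,\mu)$ with $\mu\leq\frac14$ or $\mu\in\{\frac13,\frac25,\frac12,\frac35\}$.
\end{itemize}
Proposition~\ref{adj} gives $K_{X/B}^3\geq\frac{51}{28}w_0\geq\frac95w_0$ except for the seven types below, where $m_j=2-\mu_j$.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
\text{Type}&(m_3,m_4,m_5)&d_0&\alpha&b&M&\delta&L\\\hline
\mathrm{I}&(\frac53,\frac53,\frac53)&\frac{100}3&\frac{11}{25}&2&1&1&\frac35\\
\mathrm{II}&(\frac85,\frac85,\frac85)&32&\frac9{20}&\frac52&\frac56&\frac23&\frac4{21}\\
\mathrm{III}&(\frac43,\frac43,2)&32&\frac5{11}&\frac{14}5&\frac56&\frac23&\frac4{21}\\
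\mathrm{IV}&(\frac54,\frac54,2)&31&\frac{13}{28}&\frac{37}{10}&\frac34&\frac5{12}&\frac2{15}\\
\mathrm{V}&(\frac32,\frac32,\frac32)&30&\frac7{15}&4&\frac23&\frac16&\frac2{33}\\
\mathrm{VI}&(\frac43,\frac32,\frac32)&29&\frac{10}{21}&6&&&\\
\mathrm{VII}&(\frac75,\frac75,\frac75)&28&\frac{17}{35}&10&&&\\\hline
\end{array}\]
We write $\nu_0,n_0,d_0$ for the values of $\nu,n,d$ on these triples. Always $\nu_0>4>n_0$ and $(3\alpha-1)\nu_0+(1-2\alpha)n_0=2$. The other columns are constants for later use. In types I--V they satisfy $b=\frac{5\alpha-1}{5-10\alpha}$, $\delta=\nu_0+n_0-\frac{22}3$, and
\begin{equation}\label{const}
M\geq\frac{d_0-22}{12},\qquad M\geq\frac{d_0-24}{12}+\frac{d_0-28}{24},\qquad M+L+\frac7{15}b\leq\frac83 .
\end{equation}
In types II--V we have $L=\frac{2\delta}{5+3\delta}$.

Until the end of \S\ref{sec:last} we assume that the type is one of I--VII. We translate $y$ by a polynomial in $x$ of degree $\leq2$ so that the main disc at $\infty$ contains $0$.

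\section{The tree of discs}\label{sec:tree}

\begin{setting}
Fix $p\in B$ with local parameter $t$, and let $K=\bC((t))$ with valuation $v_p$. The discs
\[\zeta(a,s)=\{x\in\bar K:v_p(x-a)\geq s\}\qquad(a\in\bar K,\ s\in\bQ)\]
form a tree. We orient it by increasing $s$, and say that $\zeta'$ is \emph{below} $\zeta$ if $\zeta'\subseteq\zeta$. The Gauss valuation $v_\zeta$ of $\bar K(x)$ defines numbers $\rho_j(\zeta)$ for $Q$.

By Lemma~\ref{cluster}(1), the $\rho_j$ are piecewise affine on a finite subtree with unbounded ends, and locally constant off it. An \emph{edge} is a segment on which they are affine in $s$, and $(m_3,m_4,m_5)$ denotes their slopes. Each disc has one incoming edge, and outgoing edges indexed by $\bC$. The initial edge ($s\ll0$) has the slopes in the table. An edge with $s\to+\infty$ has as slopes a contact triple of $Q$, so it has $0\leq\nu<2$.

Along an edge, the value and the slope of $v_\zeta$ form a $\bQ\times\bZ$-valued valuation. So \eqref{int} holds for the slopes, and $\rho_3=\rho_4$ along any edge with $n\notin\bZ$.

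Call $\zeta$ \emph{balanced} if $\rho_3=\rho_5$ at $\zeta$. In that case normalize $x$ so that $\zeta=\zeta(0,0)$, translate $y$ by the mean of the roots, and scale $y$ so that $\rho_5=0$. Then $Q$ reduces to an admissible $\bar Q\in\bC[x,y]$. By Lemma~\ref{cluster}(1), the outgoing slopes are the contact triples of $\bar Q$ at finite points. The incoming slopes are $2-\mu_j$ for its contact triple at $\infty$, so they satisfy $m_3\leq m_4\leq m_5$.
\end{setting}

A function on edges is \emph{superadditive} at $\zeta$ if its incoming value is at least the sum of its outgoing values.

\begin{lem}\label{slopes}
\begin{enumerate}
\item The functions $m_5$, $n$, $\nu+m_5$ and $\nu+n$ are nonnegative and everywhere superadditive.
\item The function $\nu$ is nonnegative, and superadditive at unbalanced discs.
\item Every edge satisfies $(3\alpha-1)\nu+(1-2\alpha)n\leq2$.
\end{enumerate}
\end{lem}

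\begin{proof}
Assertion (1) follows from Lemma~\ref{cluster}(1), since the $p_i$ are polynomials in $x$.

Suppose that $\rho_3>\rho_4$ at $\zeta$. Then $\rho_3$ is the least value of a difference of the three close roots. The elementary symmetric functions of these differences lie in the henselization of $(\bar K(x),v_\zeta)$, whose residue field is $\bC(x)$. So the slope of $\rho_3$ in the direction $a\in\bP^1$ is $\min_i\ord_a(g_i)/i$ for some nonzero $g_i\in\bC(x)$. These slopes have sum $\leq0$, which means that $m_3$ is superadditive. If $\rho_4>\rho_5$, the same argument applies to $\rho_3+\rho_4$, using the products $[12][34]$ of the four close roots. In both cases $\nu$ is superadditive, by (1).

Now let $\zeta$ be balanced and let $\frac25<\beta<\frac12$. Put $\tau=(3\beta-1)\nu+(1-2\beta)n$, and let $\tau_a$ be its value on the contact triple of $\bar Q$ at $a$. The incoming edge has $\tau=10\beta-2-\tau_\infty$.

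On $\mathbb F_2$, let $\Sigma$ be the negative section, $\ell$ the fiber over $\infty$, and $R\sim5(\Sigma+2\ell)$ the curve $\bar Q=0$. For $0\leq\gamma<5-10\beta$ put $\Delta=\beta R+\gamma\ell+\frac{1+\gamma}2\Sigma$. Then $\lfloor\Delta\rfloor=0$, and
\[\Sigma+\ell-K_{\mathbb F_2}-\Delta\equiv\tfrac12(5-10\beta-\gamma)(\Sigma+2\ell)\]
is nef and big. By Nadel vanishing, the multiplier ideal of $\Delta$ has colength at most $h^0(\Sigma+\ell)=2$. Testing powers of a local equation of the fiber against the valuation of the main disc, we see that the colength is at least $\lfloor\tau_a\rfloor$ over a finite $a$, and at least $\lfloor\tau_\infty+\gamma\rfloor$ over $\infty$.

Taking $\gamma=0$ gives $\tau_\infty<3$. Letting $\beta\to\frac12$, we find $\nu\geq0$ on the incoming edge. Now (2) follows by induction upwards from the ends of the tree.

If the incoming edge has $\tau<2$, we may take $\gamma=\max\{0,1-\tau_\infty\}$. This gives $\tau_a<2$ for all finite $a$. At unbalanced discs the property $\tau<2$ also passes to outgoing edges, by (1) and (2). It holds on the initial edge when $\beta<\alpha$, and letting $\beta\to\alpha$ proves (3).
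\end{proof}

The function $d$ comes from the discriminant. It is superadditive up to small exceptions.

\begin{lem}\label{disc}
Let $e$ be the incoming edge at $\zeta$, and assume $d(e)\leq\frac{100}3$.
\begin{enumerate}
\item If $\zeta$ is unbalanced or $\bar Q$ is reduced, then $d$ is superadditive at $\zeta$.
\item Otherwise at most one outgoing edge $e'$ has $d(e')\geq14$, and it satisfies $d(e')\leq\max\{d(e),26\}$. If $e'$ exists and $d(e)<20$, then $d(e)\geq16$, $n(e)=2$ and $d(e')<20$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unbalanced case is Lemma~\ref{slopes}. The discriminant of a reduced $\bar Q$ has $40$ zeros on $\bP^1$, and at each point its order is at least $6\mu_3+6\mu_4+8\mu_5$. At $\infty$ this number equals $40-d(e)$.

(2) An outgoing edge has $\nu\geq3m_5$, so $d(e')\geq14$ implies $\nu(e')>2$. After translating $y$ there are two cases.

\medskip
{\bf Case 1.} $\bar Q=y^2G$, where $G(x,0)=q_2\neq0$.

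At each point of $\bP^1$ there are two possibilities. In the \emph{first kind}, the main disc contains $0$, and $\nu=\ord q_2$. In the \emph{second kind}, it contains just the roots of $G$, and $\mu_3>\mu_4=\mu_5=\frac13\ord q_2\in\bZ$. Here $\mu_3\leq2$, because the depressed form of the cubic $G$ has coefficients of degrees $\leq4$ and $\leq6$, not both zero. In particular,
\begin{equation}\label{double}
\text{if $y^2\mid\bar Q$ and $\nu>2$ at $a$, then $\ord_aq_2\geq3$.}
\end{equation}
Assume that $e'$ exists.

If $\infty$ is of the first kind, then $d(e)\geq\frac{20}3\nu(e)=\frac{20}3\deg q_2$. So $\deg q_2\leq5$, $e'$ is unique and $d(e)\geq20$. We have $d(e')\leq d(e)$ if $e'$ is of the first kind, and $d(e')\leq26$ otherwise.

If $\infty$ is of the second kind, then $n(e)<4$ forces $\deg q_2=3$. So $e'$ is unique, and $e$ has slopes $(m,1,1)$ with $m<1$. The depressed cubic has coefficients of degrees $\leq2m$ and $\leq3m$. Hence $e'$ is of the first kind, with $\nu=3$ and $m_5\leq m$, so $d(e')<20$. If $m=0$, then $G$ defines three parallel lines, not all equal, and $q_2$ has no triple zero. Therefore $m\geq\frac13$ and $d(e)\geq16$.

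\medskip
{\bf Case 2.} $\bar Q=y(y^2+2gy+h)^2$.

Put $h'=g^2-h$. Both $h$ and $h'$ are nonzero. Let $i\geq j$ be their orders at a finite point and $I\leq J\leq4$ their degrees, each pair arranged by size. The outgoing edge has $m_5=\frac j2$ and $\nu=i+\frac j2$, so $d=6i+4j$. Similarly $d(e)=6I+4J$. Since $h+h'$ is a square, $j$ is even if $i\neq j$, and $J$ is even if $I\neq J$.

Thus $d(e')\geq14$ requires $j=0$ and $i\geq3$, or else $j\geq2$. If $(I,J)=(0,4)$, the quartic is $g^2$ minus a nonzero constant and has no triple zero. The remaining possibilities are $(I,J)=(2,2),(1,4),(2,4),(3,3)$, with $d(e)=20,22,28,30$. In these cases $e'$ is unique and $d(e')\leq20,24,26,30$, respectively. For the last two we use that $x^4+\lambda x^2$ and $x^3-(x-\lambda)^3$ are not squares when $\lambda\neq0$.
\end{proof}

By induction, $d\leq d_0$ on all edges, and each of the conditions $d<14$, $d<20$, $d<28$ passes to all lower edges.

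Call an edge \emph{essential} if it, or some edge below it, has $\nu>2$. By \eqref{int}, an edge with $\nu>2$ has $\nu\geq\frac73$ or $m_3=m_4=m_5\geq\frac34$. Hence
\begin{equation}\label{ess}
\text{every essential edge has $d\geq14$ and $\nu+n\geq\tfrac73$.}
\end{equation}
An edge with $n>3$ has $n\notin\bZ$, so $m_3=m_4>1$ and $\nu>4$. Hence
\begin{equation}\label{iness}
\text{every inessential edge has $\nu\leq2$ and $n\leq3$.}
\end{equation}

\begin{prop}\label{shape}
The essential edges form a path starting with the initial edge, which may split once, at a disc called the \emph{fork}, into two branches. The function $s$ is bounded above on them. Suppose that there is a fork, and let $\sigma_i$ be the maximum of $\frac\nu2-1$ on the $i$-th branch. Then:
\begin{enumerate}
\item $\nu\geq4$ on all edges above the fork, and $d$ is superadditive at the fork;
\item $\sigma_1+\sigma_2\leq(d_0-22)/12$;
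\item if the $i$-th branch begins with an edge having $n<2$ and $d=d_i$, then $\sigma_i\leq(d_i-12)/12$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a disc with two essential outgoing edges. By \eqref{ess} and Lemma~\ref{disc}, $d$ is superadditive there. So there is no third essential outgoing edge, and both have $d\leq d_0-14<20$, which prevents further splitting. All edges above have $d\geq28$, hence $\nu\geq4$. The function $s$ is bounded because the lower ends of the tree have $\nu<2$.

On a branch, $d$ can increase only after an edge with $d\geq16$ and $n=2$. This gives (3). Since $n_0<4$, an increase can occur on at most one branch. On that branch $d_i\geq16$, and $d<20$ gives $\nu\leq3$ by \eqref{int}. So $\sigma_i\leq\frac12\leq(d_i-10)/12$, and (2) follows.
\end{proof}

\section{The volume estimate}\label{sec:vol}

\subsection{Orders of pluricanonical forms}\

Let $E$ be a prime divisor over $X\times_B\operatorname{Spec}\bC[[t]]$ with $r_v:=\ord_Et>0$, and let $v$ be any extension of $\ord_E/r_v$ to an algebraic closure of the function field. Its residue field has transcendence degree $2$. So $v$ restricts on $\bar K(x)$ to the Gauss valuation of a disc $\zeta_v=\zeta(a,s)$, and over $\overline{K(x)}$ it is the Gauss valuation of a disc $\{v(y-\eta)\geq\rho\}$.

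After a finite extension, $v$ is monomial in $t$, $x-a$ and $y-\eta$. The wedge product of their logarithmic differentials then has a simple pole along the divisor, and this property is unaffected by finite extensions. It follows that
\[\theta_v:=\frac{\ord_E(\omega\wedge dt)}{r_v}=A_v+1-\frac1{r_v},\qquad\text{where }A_v=s+\rho-v(z)\in\frac1{r_v}\bZ .\]
Define functions on the tree by
\begin{gather*}
W=s-\tfrac12(\rho_3+\rho_4+\rho_5),\qquad N=2\rho_3-\rho_4-\rho_5\geq0,\\
W_z=5s-\rho_3-2\rho_4-2\rho_5=\tfrac53(2W+s)+\tfrac13N .
\end{gather*}
The slopes of $W$ and $W_z$ are $1-\frac\nu2$ and $5-\nu-n$. By \eqref{iness}, both are nonnegative on inessential edges. Since $2v(z)=v(Q)$, Lemma~\ref{cluster}(2) gives
\begin{equation}\label{weights}
\begin{gathered}
A_v\geq W,\qquad v(z)+5A_v\geq W_z,\qquad v(z)+3A_v\geq3s-\rho_4-\rho_5,\\
v(z)+2A_v\geq2s-\tfrac12\rho_5,\qquad v(z)+\tfrac53A_v\geq\tfrac53s,
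\end{gathered}
\end{equation}
where the right-hand sides are evaluated at $\zeta_v$. Over every disc there is a $v$ with $A_v=W$.

For a formal product $h$ of rational powers of functions, put
\[\ord(h)=\inf_v\,(v(h)+\theta_v).\]
This is concave with respect to geometric means. A form $g\omega^m$ is a regular section of $f_*\mathcal O_X(mK_{X/B})$ at $p$ if and only if $\ord(g^{1/m})\geq0$.

Let $e_0$ and $e_1$ be the orders at $p$ of $\omega$ in $\mathcal L_0$ and of $x\omega$ in $\mathcal L_1$, so that $\sum_pe_i=w_i$. Then $\theta_v\geq e_0$ for all $v$, and hence $W>e_0-1$ everywhere. Moreover $\ord(x-a)<e_1+1$ for all $a\in K$, while $\ord(x-a)\geq e_1$ for some $a\in K$.

\begin{lem}\label{center}
After translating $x$ by an element of $K$, there is a disc $\zeta=\zeta(0,s_0)$ such that every essential edge lies above or below $\zeta$, and such that the numbers $g_0=W(\zeta)-e_0$ and $g_1=W(\zeta)+s_0-e_1$ satisfy one of the following:
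\begin{enumerate}
\item[(A)] $g_1=0$, and $\ord(x-a)\geq e_1+\max\{0,-g_0\}$ for some $a\in K$;
\item[(B)] $g_0\geq g_1>0$, and $\zeta$ is the fork;
\item[(C)] $g_0=g_1>0$, $s_0\in\bZ$, the fork is $\zeta(0,s_0+\frac12)$, and its branches are Galois conjugate and do not point towards $0$.
\end{enumerate}
\end{lem}

\begin{proof}
A Galois invariant disc contains a point of $K$. So we may assume that the fork is $\zeta(0,s_1)$. If there is no fork, we may assume that the essential path lies on the line $\{\zeta(0,s)\}$, and we put $s_1=\infty$. Let $U(s)=W(\zeta(0,s))+s$, which tends to $+\infty$ as $s\to-\infty$. Since $W$ does not decrease along inessential edges,
\[A_v+v(x)\geq U(v(x))\qquad\text{whenever }v(x)<s_1 .\]
Note also that $A_v+v(x)>e_1$ implies $\theta_v+v(x)\geq e_1+1$.

Suppose that $U$ takes the value $e_1$ at some $s\leq s_1$, and let $s_0$ be the least such $s$. Then $g_1=0$ and $g_0>-1$. If $v(x)<s_0$, then $\theta_v+v(x)\geq e_1+1$. Otherwise $\theta_v+v(x)\geq e_0+s_0=e_1-g_0$. So $\ord(x)\geq e_1-g_0$, and (A) holds.

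Now suppose that $U>e_1$ for $s\leq s_1$. As $\ord(x)<e_1+1$, some $v$ has $A_v+v(x)\leq e_1$. This $v$ satisfies $s_1\leq v(x)<e_1-e_0+1$, so there is a fork. If $s_1\leq e_1-e_0$, then (B) holds. Otherwise $s_0<s_1<s_0+1$ for $s_0=e_1-e_0$. The Galois group multiplies the outgoing directions at the fork by the roots of unity whose order divides the denominator of $s_1$. It preserves the pair of essential directions. So these are opposite and nonzero, the denominator is $2$, and (C) holds.
\end{proof}

A \emph{monic function of degree $\lambda$} is a product $\prod_i(x-a_i)^{\lambda_i}$ with $a_i\in\bar K$, $\lambda_i\in\bQ_{\geq0}$ and $\sum\lambda_i=\lambda$.

\begin{lem}\label{volume}
Let $0<M\leq1$ be rational, and let $B_0\subset B$ be a finite set outside which $\omega$, $x\omega$, $y\omega^2$ and $z\omega^5$ are regular. At each $p\in B_0$ choose monic functions $h_M$ and $h_1$ of degrees $M$ and $1$. Then $K_{X/B}^3\geq\sum_{p\in B_0}V_p$, where
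\[V_p=Me_0+\ord(h_M)+(1-M)\ord(h_1)+\ord(z^{1/5}).\]
\end{lem}

\begin{proof}
Replacing $h_M$ and $h_1$ by the geometric means of their conjugates, we may assume that powers of them lie in $K[x]$. Cut the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ along the segment from $(M,0)$ to $(0,1)$. Let $G_p$ be affine on both pieces, with values $e_0$, $\ord(h_M)$, $\ord(h_1)$, $\ord(z^{1/5})$ at $(0,0)$, $(M,0)$, $(1,0)$, $(0,1)$. (If $M=1$, omit $h_1$.) The mean value of $G_p$ is $V_p/3$.

The forms $x^iy^kz^j\omega^m$ with $k\leq4$ and $i+2k+5j\leq m$ are a basis of $H^0(S,mK_S)$. Ordering them lexicographically by $(k,j,i)$ filters $f_*\mathcal O_X(mK_{X/B})$ with line bundle quotients. Products of powers of $1,h_M,h_1,z$ give forms $(x^i+\text{lower terms})y^kz^j\omega^m$ of order at least $mG_p(i/m,5j/m)-O(1)$ at $p$. Summing over $p$ bounds the degree of the corresponding quotient from below. The $\frac12m^2+O(m)$ points $(i/m,5j/m)$ equidistribute in the triangle, and the total degree is $\frac16K_{X/B}^3m^3+O(m^2)$ for divisible $m$. The lemma follows.
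\end{proof}

\subsection{Types I--V}\

In this subsection the type is one of I--V.

\begin{lem}\label{product}
The function $\frac1{10}N+b(W+s)+s$ is nondecreasing on the tree. It is equal to a constant $\lambda_p$ on the initial edge. Almost all $\lambda_p$ vanish, and $\sum_p\lambda_p\geq0$.
\end{lem}

\begin{proof}
The function equals $\frac3{10(1-2\alpha)}(2s-\Psi)$, where $\Psi=(3\alpha-1)\rho_3+\alpha(\rho_4+\rho_5)$. So the first two assertions follow from Lemma~\ref{slopes}(3) and the choice of $\alpha$.

Expand the roots at $x=\infty$ as $y_i=\gamma_ix^{m_i}+\cdots$. Here $m_1=m_2=m_3$, the $\gamma_i$ are algebraic over $\bC(B)$, and $\gamma_3\gamma_4\gamma_5\neq0$. Consider the $\gamma_i$ with $m_i=m_3$. No three of them are equal. Since $m_3\notin\bZ$, they are permuted by multiplication by a nontrivial root of unity. Hence the smallest $v_p$-disc containing three of them contains $0$.

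So for $s\ll0$, the numbers $\rho_3,\rho_4,\rho_5$ are the three smallest among $v_p(\gamma_i)+m_is$. As $0<3\alpha-1\leq\alpha$, we get
\[\Psi-2s\leq(3\alpha-1)v_p(\gamma_3)+\alpha v_p(\gamma_4\gamma_5)\]
for every extension of $v_p$. Both sides vanish for almost all $p$. The product formula finishes the proof.
\end{proof}

Put $\kappa=\lambda_p-b(W+s)-s$, so that $\kappa\leq\frac1{10}N$, and put
\[\Theta=\tfrac13(2W+s)+\tfrac7{15}\kappa\leq\tfrac15W_z .\]
From now on $\zeta,s_0,g_0,g_1$ are as in Lemma~\ref{center}. In case (C) we have $s_0\in\bZ$ and $v(x)\in\frac1{r_v}\bZ$, so
\begin{equation}\label{gain}
\theta_v\geq A_v+v(x)-s_0\qquad\text{if }s_0\leq v(x)<s_0+1 .
\end{equation}

\begin{lem}\label{zlem}
We have $\ord(z^{1/5})\geq\Theta(\zeta)-\frac35\max\{0,g_0\}$. In cases {\rm(B)} and {\rm(C)} we have $\ord(z^{1/5})\geq\Theta(\zeta)-Lg_0$.
\end{lem}

\begin{proof}
We bound $v(z)+5\theta_v$ by \eqref{weights}, using $\theta_v\geq\max\{A_v,e_0\}$.

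\medskip
{\bf Step 1.} Suppose that $\zeta_v$ is not below $\zeta$.

Then $\zeta_v$ is reached from some $\zeta'$ above $\zeta$ along inessential edges. The slope of $\Theta$ is $(\frac{7b}{30}-\frac13)(\nu-4)-\frac45$, which is negative because $\nu\leq d_0/6$. Hence
\[v(z)+5\theta_v\geq W_z(\zeta')\geq5\Theta(\zeta')\geq5\Theta(\zeta).\]
From now on $\zeta_v$ is below $\zeta$.

\medskip
{\bf Step 2.} We prove the first bound, which contains the second in type I.

If $n\leq3$ on the path from $\zeta$ to $\zeta_v$, then $3s-\rho_4-\rho_5=W_z-2W$ does not decrease along it. So $v(z)+5\theta_v\geq W_z(\zeta)-2g_0$.

Otherwise the first edge of the path has $3<n<4$, so $\rho_3=\rho_4$ at $\zeta$. The increasing function $2s-\frac12\rho_5$ then equals $W_z-3W$ at $\zeta$. So $v(z)+5\theta_v\geq W_z(\zeta)-3g_0$.

\medskip
{\bf Step 3.} We prove the second bound in types II--V.

Put $u=s(\zeta_v)-s_0$. We claim that
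\[v(z)+5\theta_v\geq W_z(\zeta)-\delta u .\]
In case (B), \eqref{ess} and superadditivity give $\nu+n\leq\nu_0+n_0-\frac73=5+\delta$ below $\zeta$, and the claim follows.

In case (C), we have $\nu+n\leq8$ on every edge, and $\nu+n\leq4$ on the two conjugate branches. So $W_z+5v(x)$ does not decrease below $\zeta$, and \eqref{gain} gives the claim when $v(x)<s_0+1$. Between the fork and $\zeta(0,s_0+1)$ we have $\nu+n\leq\nu_0+n_0-\frac{14}3$. Hence $W_z(\zeta(0,s_0+1))\geq W_z(\zeta)-\delta$, which gives the claim when $v(x)\geq s_0+1$.

On the other hand, the last inequality of \eqref{weights} gives
\[v(z)+5\theta_v\geq W_z(\zeta)-\tfrac13N(\zeta)+\tfrac53u-\tfrac{10}3g_0 .\]
Average the two bounds with weights $\frac5{5+3\delta}$ and $\frac{3\delta}{5+3\delta}$. As $\delta\leq\frac23$, we obtain
\[\tfrac15v(z)+\theta_v\geq\tfrac13(2W(\zeta)+s_0)+\tfrac1{21}N(\zeta)-Lg_0 .\]
Finally $\frac1{21}N\geq\frac7{150}N\geq\frac7{15}\kappa$.
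\end{proof}

\begin{lem}\label{xlem}
In cases {\rm(B)} and {\rm(C)}, for $\lambda\in\{M,1\}$ there is a monic function $h$ of degree $\lambda$ with $\ord(h)\geq W(\zeta)+\lambda s_0$.
\end{lem}

\begin{proof}
Choose $a_i$ in the last disc of the $i$-th branch, and put
\[h=(x-a_1)^{\sigma_1}(x-a_2)^{\sigma_2}x^{\lambda-\sigma_1-\sigma_2}.\]
The last exponent is nonnegative by Proposition~\ref{shape}(2) and \eqref{const}. The function $H(\zeta')=W(\zeta')+v_{\zeta'}(h)$ does not decrease on the branches or on inessential edges. Above the fork its slope is $1-\frac\nu2+\lambda\leq0$. So $H$ is minimal at the fork, which settles (B).

In case (C), the same reasoning settles those $v$ with $v(x)<s_0$. Since $2-\frac\nu2+\lambda\geq2-\frac{d_0}{12}+M\geq0$, the function $H+v(x)$ does not decrease below $\zeta$. So \eqref{gain} settles those $v$ with $s_0\leq v(x)<s_0+1$. For the remaining $v$, it suffices to show that $H(\zeta(0,s_0+1))\geq H(\zeta)$.

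Let $e$ be the edge leaving the fork towards $0$, and put $d'=d(e)$ and $m=m_5(e)\leq d'/2$. The conjugate branches have $n<2$. So Proposition~\ref{shape} gives
\[d'\leq d_0-28,\qquad\sigma_1=\sigma_2\leq\frac{d_0-d'}{24}-1 .\]
By Lemma~\ref{slopes}(1), we have $\nu\leq\frac{d_0}6-\frac m3$ above the fork, and $\nu\leq\nu(e)+m=\frac{d'}6+\frac{2m}3$ on and below $e$. Therefore
\begin{align*}
H(\zeta(0,s_0+1))-H(\zeta)&\geq1-\frac14\Big(\frac{d_0}6+\frac{d'}3\Big)+\lambda-\sigma_1\\
&\geq\lambda-\frac{d_0-24}{12}-\frac{d'}{24},
\end{align*}
and this is nonnegative by \eqref{const}.
\end{proof}

\begin{prop}\label{fivetypes}
In types {\rm I--V} we have $K_{X/B}^3\geq\frac95w_0-w_1$.
\end{prop}

\begin{proof}
Put
\begin{equation}\label{kp}
k_p=\lambda_p+e_0-(b+1)e_1=\kappa(\zeta)+(b+1)g_1-g_0 .
\end{equation}
We show that $V_p\geq\frac43(e_0+e_1)+\frac7{15}k_p$ for suitable $h_M$ and $h_1$.

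In case (A), take $h_1=x-a$ and $h_M=h_1^M$. By concavity and Lemma~\ref{zlem},
\begin{align*}
V_p-\tfrac43(e_0+e_1)-\tfrac7{15}\kappa(\zeta)&\geq\max\{0,-g_0\}+\tfrac13g_0-\tfrac35\max\{0,g_0\}\\
&\geq-\tfrac7{15}g_0 .
\end{align*}
In cases (B) and (C), Lemmas~\ref{zlem} and \ref{xlem} give
\begin{align*}
V_p-\tfrac43(e_0+e_1)-\tfrac7{15}\kappa(\zeta)&\geq\tfrac43(g_0+g_1)-(M+L)g_0\\
&\geq\tfrac7{15}\big((b+1)g_1-g_0\big).
\end{align*}
The last step uses $g_0\geq g_1>0$, $M+L\leq\frac95$ and \eqref{const}.

Choose $B_0$ so large that $e_0=e_1=\lambda_p=0$ outside it. By Lemmas~\ref{volume} and \ref{product},
\[K_{X/B}^3\geq\tfrac43(w_0+w_1)+\tfrac7{15}\big(w_0-(b+1)w_1\big).\]
We conclude since $b\leq4$ and $w_1\geq0$.
\end{proof}

\section{Types VI and VII}\label{sec:last}

Here we show that no fork occurs. This rests on a few computations with plane curves. We say that $\sum q_k(x)y^k$ has \emph{degrees at most} $(i_0,i_1,\dots)$ if $\deg q_k\leq i_k$.

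Let $\bar Q\in\bC[x,y]$ be admissible, and suppose that its contact triple at some finite point has $\nu>2$. We call the center of the main disc a \emph{bad point} of the curve.

If $n=0$, exactly three roots pass through the bad point, and they have contact greater than $2$ with a common smooth curve. We call it a \emph{triple} bad point.

If $n>0$, the point has multiplicity at least $4$, and the quartic part of $\bar Q$ there is divisible by the cube of a linear form. We call it a \emph{quadruple} bad point. To see this, center the coordinates on the main disc. If $\mu_3>1$, then $q_0,\dots,q_3$ have orders at least $5,4,3,1$. If $\mu_3\leq1$, then $\mu_3=\mu_5\geq\frac34$ by \eqref{int}, and $q_0,\dots,q_4$ have orders at least $4,3,3,2,1$.

\begin{lem}\label{curves}
Let $\bar Q$ be admissible with degrees at most $(7,5,4,3,1,0)$. Then it has at most one bad point. Moreover, no contact triple at a finite point has $n=0$ and $\nu>4$, or $n=1$ and $\nu=\frac92$.
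\end{lem}

\begin{proof}
Suppose otherwise. The degree bounds are preserved when we add a linear polynomial in $x$ to $y$. So we may assume that the line $y=0$ passes through two bad points, or is tangent to the three close roots at the single offending point.

In the first situation, suppose that both points are quadruple, or that one is triple and tangent to the line. Counting zeros gives $q_0=q_1=0$, and \eqref{double} contradicts $\deg q_2\leq4$. In the second situation, suppose that the three roots vanish to order at least $3$. Again $q_0=q_1=0$, and then $\nu=\ord q_2\leq4$, a contradiction. Three cases remain.

\medskip
{\bf Case 1.} There are two triple bad points, or one point with $n=0$ and $\nu>4$.

Let $g(x)$ be the quadratic vanishing at the two points, or doubly at the single point. There is a polynomial $l(x)$ of degree $\leq1$, prime to $g$, such that the close roots agree with $g/l$ modulo $g^2$. Thus $\bar Q\in(T,y^2)^3$ near these points, where $T=ly-g$. If $l$ is constant, then $\bar Q(x,g/l)$ has degree $10$ and $12$ zeros, which is absurd.

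So we may normalize $l=x$ and $g=x^2+px+1$ with $p\in\bC$. After replacing $y$ by $m=x+y+p$, we have $T=xy-1$ and $\bar Q\in(T,m^2)^3$. Put
\begin{gather*}
E=(x+p)^2+py+1,\qquad D=m+xE=xm^2-(m+x)T,\\
G=ym^2+2mE+xE^2=(D^2+Tm^2)/x,\\
Q_0=(m^2-2T)G-T^2D .
\end{gather*}
Then $Q_0$ is monic of degree $5$ in $y$, satisfies our degree bounds, and lies in $(T,m^2)^3$.

On the hyperbola $T=0$, the difference $\bar Q-Q_0$ is a Laurent polynomial in $x$ with exponents in $[-4,7]$ and with $12$ zeros. So $T$ divides it. The quotient has degrees at most $(4,3,2,0)$ and has $8$ zeros on the hyperbola, so $T$ divides it too. The next quotient has degrees at most $(2,1)$ and $4$ zeros. Hence $\bar Q=Q_0+\lambda T^3$ with $\lambda\in\bC$.

At a root $x$ of $g$, the leading form of $\bar Q$ in $\tau=T/m^2$ is
\[x+(x^{-1}-4x)\tau+(4x-2x^{-1})\tau^2+(\lambda-x)\tau^3 .\]
By assumption it is a cube. So $(x^{-1}-4x)^2=3x(4x-2x^{-1})$, that is, $4x^4-2x^2+1=0$. This forces $|x|^2=\frac12$ for both roots of $g$, whereas their product is $1$.

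\medskip
{\bf Case 2.} There is a quadruple bad point at $(0,0)$ and a triple one at $(1,0)$.

Scale $y$ so that the tangent at $(1,0)$ has slope $1$. The polynomial $G=\bar Q(x,x\eta)/x^4$ has degrees at most $(3,2,2,2,1,1)$, and its coefficient of $\eta^5$ is a nonzero multiple of $x$. Put $w=x-1-\eta$. The triple bad point forces, up to a scalar,
\[G=(w+\rho\eta^2)^3+qw^2\eta^3+pw\eta^5,\qquad p\neq0 .\]
Since $G|_{x=0}$ has degree $\leq4$, we find $p=\rho^3$ and $q=\rho^3+3\rho^2$.

Now $G|_{x=0}$ is the quartic part of $\bar Q$ at the origin. In the coordinate $\vartheta=\rho\eta/(1+\eta)$, this binary quartic is proportional to
\[\vartheta^4+(\rho+3)\vartheta^3+3\vartheta^2+\vartheta-\rho .\]
It must equal $(\vartheta+a)^3(\vartheta+a')$ for some $a,a'$. The coefficients of $\vartheta^2$ and $\vartheta$ give $a'=a^{-1}-a$ and $(a-1)(2a^2+2a-1)=0$. The other two give $\rho=a^4-a^2=2a+a^{-1}-3$. If $a=1$, then $\rho=0$, contradicting $p\neq0$. If $2a^2+2a=1$, the last equation reads $\frac14-a=4a-1$, which is impossible.

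\medskip
{\bf Case 3.} The origin has $n=1$ and $\mu_3=\frac72$.

Scale $y$ so that the close roots are $x^2(1-\lambda x+O(x^{3/2}))$. Put $y=x^2Y$ and $w=Y-1$. By the degree bounds, $\bar Q/x^7$ is proportional to
\[w^3+xY^2B_2(Y)+x^2Y^3B_1(Y)+B_0x^3Y^5,\]
with $\deg B_i\leq i$ and $B_0\neq0$. Its leading form at $x=w=0$ is $(w+\lambda x)^3$. So $B_2=3\lambda w^2$, $B_1=3\lambda^2w$ and $B_0=\lambda^3$. On the line $w=-\lambda x$ it restricts to
\[\lambda^3x^3(Y^5-3Y^3+3Y^2-1),\]
which has order exactly $4$. But the order must be at least $\frac92$.
\end{proof}

\begin{lem}\label{nofork}
In types {\rm VI} and {\rm VII}, every edge has $\nu\leq\nu_0$, and there is no fork.
\end{lem}

\begin{proof}
All edges have $m_5\leq\frac32$ and $n\leq3$. Consider a balanced disc whose incoming edge $e$ has $\nu\leq\nu_0$, and suppose that $\bar Q$ has a bad point. Then $d(e)\geq14$. So $\nu(e)\geq2$ by \eqref{int}, and $m_3(e)\geq-1$. The main disc of $\bar Q$ at $\infty$ therefore contains a polynomial, which we translate to $0$. Then $\bar Q$ has degrees at most
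\begin{equation}\label{degs}
(\nu+2m_3,\ \nu+m_3,\ \nu,\ n,\ m_5,\ 0),
\end{equation}
evaluated on $e$. Since $m_3\leq\frac\nu3\leq\frac{13}9$, Lemma~\ref{curves} applies.

Lemma~\ref{slopes}(3) reads $9\nu+n\leq42$ in type VI and $16\nu+n\leq70$ in type VII. With \eqref{int}, it shows that an edge with $\nu>\nu_0$ has $n=0$ or $(n,\nu)=(1,\frac92)$. Lemma~\ref{curves} excludes both for the outgoing edges. Together with Lemma~\ref{slopes}(2), this proves the first assertion by induction.

Next we show that $\nu(e)>2$. Suppose that $\nu(e)=2$. Then $14\leq d(e)\leq15$, so $\bar Q$ is reduced by Lemma~\ref{disc}(2). By \eqref{int}, the slopes of $e$ are $(\frac12,\frac12,1)$, $(0,1,1)$ or $(-1,\frac32,\frac32)$. In the last case the degrees are at most $(0,1,2,3,1,0)$. Then there is no point of multiplicity $\geq3$ on $y=0$, and we replace the coordinate $x$ by $xy$.

In all three cases, \eqref{degs} shows that we obtain a reduced plane quintic of degree $\leq3$ in $x$, whose coefficient of $x^3$ is constant. A quadruple point would make the horizontal line through it a double component. At a triple bad point, the tangent line has contact $\geq6$ and so is a component. It then has contact greater than $4$ with the residual quartic, so it too is a double component. This contradiction shows that $\nu(e)>2$.

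Thus the condition $\nu\leq2$ passes to lower edges, and every essential edge has $\nu\geq\frac94$. An unbalanced fork would need $\nu_0\geq\frac92$. A balanced fork would give two bad points, against Lemma~\ref{curves}.
\end{proof}

\begin{prop}\label{lasttypes}
In type {\rm VI} we have $w_0\leq7w_1$, and in type {\rm VII} we have $w_0\leq11w_1$. In type {\rm VII} with $B=\bP^1$ and $w_1=1$, the $3$-fold $X$ is birational to a hypersurface of degree $70$ in $\bP(1,1,10,14,35)$.
\end{prop}

\begin{proof}
Write $Q=\sum c_{jk}x^jy^k$. In these two types $b=2/(\nu_0-4)$. So by Lemma~\ref{nofork}, the function $b(W+s)+s$ is nondecreasing, and it equals a constant $\lambda_p$ on the initial edge. The Newton polygon at $\infty$ gives $\lambda_p=-v_p(c_{70}c_{33}^2)$ in type VI and $\lambda_p=-3v_p(c_{70})$ in type VII. Thus $\lambda_p\in\bZ$ and $\sum_p\lambda_p=0$.

As there is no fork, we are in case (A) of Lemma~\ref{center}. Define $\kappa$ and $k_p$ as before. Then $\kappa\leq0$, so \eqref{kp} gives $k_p\leq-g_0<1$. Since $k_p$ is an integer, $k_p\leq0$. Summing over $p$ gives $w_0\leq(b+1)w_1$.

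In type VII, all monomials of $Q$ satisfy $10j+14k\leq70$. Rescale $x,y,z$ over $\bC(B)$ so that $c_{70}=1$, and translate to remove $x^6$ and the terms of degree $4$ in $y$. At $p$, let $s_2$ be the least of the numbers $10v_p(c_{jk})/(70-10j-14k)$ with $10j+14k<70$.

The disc $\zeta(0,s)$ is balanced for $s\leq s_2$, and $\bar Q=y^5+x^7$ exactly when $s<s_2$. At $s=s_2$, an outgoing edge with $m_5=\frac75$ would force $\bar Q=y^5+(x-a)^7$, and then $a=0$, which is impossible. So all edges below $\zeta(0,s_2)$ have $m_5<\frac75$. They have $\nu\leq4$, by \eqref{int} and $\nu\leq\frac{21}5$.

Hence the minimum of $W+s$ on the tree is $-s_2/10$. By (A) it is at most $e_1$, so
\[v_p(c_{jk})\geq-(70-10j-14k)e_1 .\]
Thus $c_{jk}$ defines a regular section of $\mathcal L_1^{\otimes(70-10j-14k)}$. When $\mathcal L_1=\mathcal O_{\bP^1}(1)$, this is the last assertion.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{relative} and \ref{example}}\label{sec:proofs}

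\subsection{The inequalities}

\begin{proof}[Proof of Theorem~\ref{relative}]
Combine Propositions~\ref{adj}, \ref{fivetypes} and \ref{lasttypes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $p_g=p_g(X)\geq7$ and that \eqref{eq:main} fails. Then $K_X^3<2p_g-6$. By \cite[Theorem~2.4]{Kob} and \cite[Theorems~4.4 and 4.5]{CCJ}, $|K_X|$ is composed with a pencil of $(1,2)$-surfaces.

Let $f:Y\to B$ be the relative canonical model of a resolution of this pencil, and let $g$ be the genus of $B$. All canonical forms lie in $\mathcal L_0\otimes\omega_B$ for a saturated line subbundle $\mathcal L_0\subset f_*\omega_{Y/B}$. The divisor $K_{Y/B}$ is nef by Lemma~\ref{wp}. So
\[K_X^3=\Vol(K_Y)\geq K_{Y/B}^3+6(g-1),\]
where for $g=0$ we use \cite[Theorem~2.2.15]{Laz}.

If $w_0\leq0$, then $p_g\leq g$ and $K_X^3\geq6(p_g-1)$, a contradiction. So $w_0>0$, and the Riemann--Roch theorem gives
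\[w_0+g-1=p_g\geq\chi(f_*\omega_Y)=w_0+w_1+2(g-1).\]
That is, $w_1+g\leq1$. If $K_{Y/B}^3\geq\frac95w_0-w_1$, then $K_X^3\geq\frac95p_g$ for $g=1$, and $K_X^3\geq\frac95(p_g+1)-7$ for $g=0$. In both cases \eqref{eq:main} holds.

Hence the type is VI or VII. By Proposition~\ref{lasttypes} we get $w_1=1$, $g=0$ and $p_g=w_0-1\leq10$, which proves (1). As $w_0\geq8$, the type is VII, and (2) follows from the same proposition.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{example}]
We use a toric bundle of the kind considered in \cite{CP}, and impose log canonical singularities on a hypersurface in it. Let $\mathbb F\to\bP^1$ be the $\bP(1,1,2,5)$-bundle whose fiber coordinates $x_0,x_1,y,z$ have classes
\[H-5kF,\qquad H-kF,\qquad2H-4kF,\qquad5H-10kF .\]
Then $H^3\cdot F=\frac1{10}$ and $H^4=k$. Take general binary forms $a,h,q$ on $\bP^1$ of degrees $8k$, $k-1$, $24$. Define $V\in|10H-20kF|$ by
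\[z^2=y\big(y^4+x_0^2(x_1^2-ax_0^2)^3+h^{24}q\,x_0^8\big).\]
It avoids the singular locus of $\mathbb F$. By adjunction, $K_V=(H-2F)|_V$ is Cartier and $K_V^3=8k-6$.

The singular locus of $V$ lies in $y=z=0$. Along $x_0=y=z=0$ there is a curve of $D_6$ points. In the chart $x_0=1$, the singular locus is the curve $(x_1^2-a)^3+h^{24}q=0$, and $V$ has transversal $A_1$ singularities at its smooth points. This curve is singular only at the $2(k-1)$ points $h=x_1^2-a=0$. At each of these, $V$ is analytically isomorphic to
\[z^2=y(y^4+u^3+t^{24}),\]
which is homogeneous of degree $30$ for the weights $(t,u,y,z)=(1,8,6,15)$.

Let $\pi:Y\to V$ be the weighted blow-up of all these points, with exceptional divisor $E=\sum E_i$. Then
\[K_Y=\pi^*K_V-E,\qquad E_i^3=\frac{30}{8\cdot6\cdot15}=\frac1{24}.\]
The homogeneous singularity is canonical away from the origin. So near $E$, the pair $(Y,E)$ is locally a quotient, \'etale in codimension $1$, of $(E'\times\mathbb A^1,E'\times0)$ with $E'$ canonical. Hence it is plt. Every exceptional divisor over $V$ other than the $E_i$ thus has integral discrepancy greater than $-1$. It follows that $Y$ has canonical singularities.

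Since $k\geq2$, multiplying $y$, $x_1^2-ax_0^2$ and $h^2x_0^2$ by arbitrary binary forms of degrees $4k-4$, $2k-4$ and $8k-2$ gives sections of $2K_Y$. These have no common zero outside $E$. Also $K_Y|_E=-E|_E$ is ample. So $K_Y$ is nef, and
\[K_Y^3=8k-6-\frac{2(k-1)}{24}=\frac{95k-71}{12}.\]

Finally, $H^0(Y,K_Y)$ consists of the forms $f_0x_0+f_1x_1$, with $\deg f_0=5k-2$ and $\deg f_1=k-2$, that vanish at the blown-up points. Over each zero of $h$ there are two such points, with different values of $x_1/x_0$. So $h$ divides both $f_0$ and $f_1$, and hence $f_1=0$. Therefore $p_g(Y)=4k$, and $|K_Y|$ is composed with the pencil of fibers, which are $(1,2)$-surfaces. A $\bQ$-factorial terminalization of $Y$ is the required $3$-fold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S. Boucksom, H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011).

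\bibitem{CCJ} J. A. Chen, M. Chen, C. Jiang, \emph{The Noether inequality for algebraic $3$-folds} (with an appendix by J. Koll\'ar), and \emph{Addendum}, Duke Math. J. \textbf{169} (2020).

\bibitem{Chen07} M. Chen, \emph{A sharp lower bound for the canonical volume of $3$-folds of general type}, Math. Ann. \textbf{337} (2007).

\bibitem{CHJ} M. Chen, Y. Hu, C. Jiang, \emph{The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv preprint, July 2024.

\bibitem{CJL} M. Chen, C. Jiang, B. Li, \emph{On minimal varieties growing from quasismooth weighted hypersurfaces}, J. Differential Geom. \textbf{127} (2024).

\bibitem{CHPZ} S. Coughlan, Y. Hu, R. Pignatelli, T. Zhang, \emph{Moduli spaces of threefolds on the Noether line}, arXiv:2409.17847.

\bibitem{CP} S. Coughlan, R. Pignatelli, \emph{Simple fibrations in $(1,2)$-surfaces}, Forum Math. Sigma \textbf{11} (2023).

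\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, arXiv:1808.02936.

\bibitem{Fuj} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{74} (2017); arXiv:1406.1834.

\bibitem{Hor} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. \textbf{37} (1976).

\bibitem{HZ} Y. Hu, T. Zhang, \emph{Algebraic threefolds of general type with small volume}, arXiv:2204.02222.

\bibitem{Kob} M. Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan \textbf{44} (1992).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kun} S. Kunzweiler, \emph{Differential forms on hyperelliptic curves with semistable reduction}, arXiv:1902.07784.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

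\bibitem{MN} M. Musta\c t\u a, J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

\end{thebibliography}

\end{document}
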